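# A Trichotomy for Boolean MAX-CSPs Parameterized by Clique-Width

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the Max-CSP of every Boolean constraint language, parameterized by the clique-width of the incidence graph. Arities may be unbounded, and constraints may be applied to literals, constants and repeated variables. Exactly one of the following holds.

1. All but finitely many functions of the language are parities. The optimum can then be computed in FPT time.
2. There are infinitely many non-parities, but as their arity grows they become almost always true, apart from at most one forced literal. The problem is then W[1]-hard and has a randomized FPT approximation scheme (FPT-AS).
3. In every other case, an FPT-AS would imply FPT = W[1].

Dell, Kim, Lampis, Mitsou and Mömke proposed this three-way classification and studied it for four constraint types. For incidence treewidth, we show that an FPT-AS exists if and only if satisfiability is FPT in the number of constraints. We also settle the three cases of MAX-MAJORITY that their work left open.

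## 1 Introduction

The classical theory of Boolean constraint satisfaction classifies all finite constraint languages at once. Schaefer [20] did this for satisfiability, and Creignou [3] and Khanna, Sudan and Williamson [15] did it for maximization. When the incidence graph of the instance is restricted, the interesting languages are infinite: with bounded arity, dynamic programming solves every Max-CSP of bounded treewidth or clique-width. Infinite languages have so far been treated one type of constraint at a time. This paper gives a complete classification for clique-width.

**Parameterized CSPs.** CNF-SAT is FPT in the treewidth $\mathrm{tw}^*$ of the incidence graph, but W[1]-hard in its clique-width $\mathrm{cw}^*$ [19]. De Colnet, Szeider and Zhang [5] extended tractability for $\mathrm{tw}^*$ to model counting with constraints of bounded OBDD width, including modulo and small-threshold constraints.

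**Approximation.** The closest earlier work is by Dell, Kim, Lampis, Mitsou and Mömke [7]. They showed that three basic predicates behave in three different ways for $\mathrm{cw}^*$. MAX-PARITY is FPT, MAX-CNF-SAT is W[1]-hard but has a randomized FPT-AS, and MAX-DNF-SAT has no FPT-AS unless FPT = W[1]. For MAX-MAJORITY they gave an FPT-AS in the feedback vertex set number. They left open whether one exists for $\mathrm{tw}^*$, for $\mathrm{cw}^*$, or for the neighborhood diversity $\mathrm{nd}^*$.

Two recent results concern different parameters. DeHaan and Lee [6] give a PTAS for binary constraints when the primal graph has bounded rank-width. Kar, Saha and Sahu [14] prove an approximation dichotomy for Boolean languages when the parameter is the weight of the solution.

**Results.** A *language* is a set of Boolean functions closed under substituting literals and constants for variables. Call a function $f$ *$\delta$-loose* if there is a function $s$, either the constant 1 or a literal, with
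$$f\le s\qquad\text{and}\qquad \Pr_x[f(x)\ne s(x)]\le\delta .$$
A language is *loose* if for every $\delta>0$ there is an integer $r(\delta)\ge2$ such that each member of arity at least $r(\delta)$ is a parity or is $\delta$-loose.

**Theorem 1.1.** *Let $\Gamma$ be a language, and parameterize MAX-CSP$(\Gamma)$ by $\mathrm{cw}^*$.*

1. *If $\Gamma$ has only finitely many non-parities, the problem is FPT.*
2. *If $\Gamma$ is loose and has infinitely many non-parities, the problem is W[1]-hard and has a randomized FPT-AS.*
3. *If $\Gamma$ is not loose, the problem has no FPT-AS unless FPT = W[1], and no randomized FPT-AS unless W[1] has randomized FPT algorithms.*

*The algorithms allow weights, and the lower bounds do not need them.*

The table lists some examples. Linear disequalities are loose by the Littlewood–Offord inequality, and a union of two loose languages is loose.

| Language generated by | Status for $\mathrm{cw}^*$ | First shown |
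|---|---|---|
| parities | FPT | [7] |
| clauses | W[1]-hard, FPT-AS | [7] |
| clauses and parities together | W[1]-hard, FPT-AS | here |
| these and integer disequalities $\sum a_ix_i\ne b$ | W[1]-hard, FPT-AS | here |
| conjunctions | no FPT-AS | [7] |
| linear equations modulo $p\ge3$ | no FPT-AS | here |
| quadratic equations over $\mathbb F_2$ | no FPT-AS | here |

The lower bounds rest on a Ramsey theorem: every language that is not loose contains one of four explicit kinds of function families (Theorem 4.1).

The approximation scheme solves a relaxed instance exactly and then perturbs the solution at random. As in [7], it sacrifices the constraints whose arity lies in a suitable middle range. The new difficulty is that independent noise destroys long parity constraints. We construct noise that rarely changes any given variable or parity, yet satisfies each long, almost always true constraint with high probability (Lemma 3.5). Sparse cycle bases of graphs of bounded treewidth [10] suggested looking for such noise, although the proof does not use them.

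For treewidth we prove that an FPT-AS exists exactly when the satisfiability of $k$ constraints is FPT in $k$ (Theorem 5.1). This gives an FPT-AS for MAX-MAJORITY and MAX-THRESHOLD. In contrast, MAX-MAJORITY is NP-hard to approximate beyond $1/2$ when $\mathrm{nd}^*=2$ (Theorem 6.2).

Two qualifications apply to Theorem 1.1. First, the approximation scheme uses the function $r$. If $r$ is not computable, the scheme needs finitely many constants as advice for each width and accuracy. Second, the lower bounds use the usual convention that a variable may be repeated inside a constraint. We do not classify all languages when repetition is forbidden. The results of Section 6 do hold without repetition.

## 2 Preliminaries

**Boolean functions.** We identify points of $\{0,1\}^X$ with subsets of $X$, so $c+B$ is the point $c$ with the variables in $B$ flipped. A variable $i$ is *sensitive* at $c$ if $f(c)\ne f(c+i)$, and *essential* if it is sensitive somewhere. The *arity* of $f$ is its number of essential variables. We identify functions that differ only in the names of their variables or in inessential variables. A *parity* is an affine function over $\mathbb F_2$.

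A *cube* $Q$ has a base point $c$ and disjoint nonempty *blocks* $B_1,\dots,B_d$. It consists of the points $c+\sum_i z_iB_i$ and defines the *minor*
$$f_Q(z)=f\Bigl(c+\sum_i z_iB_i\Bigr).$$
If the blocks are the singletons of a set $T$, we call $Q$ a *$T$-face*. Languages are exactly the sets of functions closed under minors. Minors without constants and negations are studied in [2].

**Boolean CSP.** An instance of MAX-CSP$(\Gamma)$ is a multiset of constraints from $\Gamma$. Each constraint is given by its *scope*, which is its set of essential variables, and by a circuit computing it. The goal is to maximize the number, or total weight, of satisfied constraints. An FPT-AS finds a solution of value at least $(1-\epsilon)\mathrm{OPT}$ in time $F(k,\epsilon)$ times a polynomial in the input size. A randomized FPT-AS achieves this value in expectation.

**Incidence graph and structural parameters.** The incidence graph joins each constraint to the variables in its scope. Its vertex set is $V=X\cup C$, where $X$ is the set of variables and $C$ the set of constraints. Let $A$ be its $C\times X$ adjacency matrix over $\mathbb F_2$.

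A *rank decomposition of width $k$* is a rooted binary tree with leaf set $V$ satisfying the following condition. For each node $u$, with $V_u$ the set of leaves below it, the adjacency matrix between $V_u$ and $V\setminus V_u$ has $\mathbb F_2$-rank at most $k$. A decomposition of width at most $\mathrm{cw}^*$ exists [17] and can be found in FPT time [13].

The *codeword* of an assignment $x$ is $\hat x=(x,Ax)\in\mathbb F_2^V$. A codeword *splits* at $L\subseteq V$ if its restriction to $L$, extended by zeros, is again a codeword. This happens exactly when
$$A[C\setminus L,\,X\cap L]\,x_{X\cap L}=0\qquad\text{and}\qquad A[C\cap L,\,X\setminus L]\,x_{X\setminus L}=0 .$$
The ranks of these two matrices add up to the rank of the cut. Hence the codewords that split at $V_u$ form a subspace of codimension at most $k$. We say that they split at the tree edge above $u$.

**Tools.** We use the following known results. In the second, third and fourth, the ground set must be sufficiently large in terms of the other parameters.

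- *Simon's theorem* [21]. A function of arity $n$ has a point with $\Omega(\log n)$ sensitive variables.
- *Ramsey's theorem* [11]. For every coloring of the subsets of a set with $N$ colors, there is an $m$-set $T$ such that the color of a subset of $T$ depends only on its size.
- *Finite unions theorem* [11]. For every such coloring there are $d$ disjoint nonempty sets whose nonempty unions all have the same color.
- *Multidimensional Sperner theorem* [12]. A family containing a $\gamma$ fraction of all subsets contains all the sets $z_0\cup\bigcup_{i\in I}B_i$, $I\subseteq[d]$, for some disjoint $z_0,B_1,\dots,B_d$ with every $B_i$ nonempty.
- *FKN theorem* [9]. There is a constant $\kappa$ such that every $\{0,1\}$-valued $f$ with $\sum_{|S|\ge2}\hat f(S)^2\le\gamma$ differs from a constant or a literal on at most a $\kappa\gamma$ fraction of inputs.
- *Small-set expansion* [16, Chapter 9]. Let $S\subseteq\{0,1\}^n$ have density $\mu$. Choose $x$ uniformly in $S$ and flip each bit independently with probability $(1-\rho)/2$. The result lies in $S$ with probability at most $\mu^{(1-|\rho|)/(1+|\rho|)}$.

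## 3 Loose Languages

This section proves the algorithmic parts of Theorem 1.1. Its main result is the following.

**Theorem 3.1.** *If $\Gamma$ is loose, then weighted MAX-CSP$(\Gamma)$ has a randomized FPT-AS parameterized by $\mathrm{cw}^*$.*

### 3.1 Exact Algorithm parameterized by clique-width

**Lemma 3.2.** *Suppose that every constraint is a parity or has arity at most $D$. Allow additional rewards for the values of single variables. Given a rank decomposition of width $k$, an optimal assignment can be found in time $2^{O(kD)}$ times a polynomial.*

*Proof.* Call a constraint short if its arity is at most $D$. For a node $u$, let $Z_u$ be the set of variables that occur in a short constraint on the opposite side of the cut $V_u$. The rows of the short constraints in the two cut matrices are spanned by at most $k$ of these rows. Hence $|Z_u|\le kD$.

Call $x$ and $x'$ equivalent at $u$ if $\hat x+\hat x'$ splits at $V_u$ and vanishes on $Z_u$. There are at most $2^{k(D+1)}$ classes, and they are cosets of a subspace.

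Suppose $x$ and $x'$ are equivalent at $u$. Let $x''$ agree with $x'$ on $V_u$ and with $x$ elsewhere. Then $\hat x''+\hat x$ is the restriction of $\hat x+\hat x'$ to $V_u$, and it vanishes on $Z_u$. Therefore $x''$ earns the same as $x'$ from the vertices in $V_u$, and the same as $x$ from all other vertices. Moreover, $x''$ is equivalent to $x$ at $u$, at its sibling and at its parent.

For each node and class, we store an assignment in that class which earns the most from $V_u$. At a leaf this is immediate. At an inner node, we enumerate triples of classes for the node and its two children. Gaussian elimination tests whether a triple contains a common assignment. If it does, the exchange just described inserts the two stored optima into that assignment. The root has one class, whose entry is optimal. ∎

### 3.2 Almost always true constraints

Fix a loose language $\Gamma$. Call $g$ *dense* if $\Pr[g=0]\le1/10$. We first show that a dense member of $\Gamma$ remains almost always true under many kinds of conditioning.

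**Lemma 3.3.** *Let $0<\delta<2^{-8}$ and let $g\in\Gamma$ be dense. Let $T$ be a set of at least $r(\delta)$ variables that are sensitive at a common point $c$. Then $g$ vanishes on at most an $8\delta$ fraction of every $T$-face.*

*Proof.* A *context* is an assignment to the variables outside $T$, and it determines a $T$-face. Call a context *good* if it satisfies the conclusion, and *dead* if $g$ vanishes on its whole face.

Given contexts $a_1,\dots,a_j$, group the variables outside $T$ according to which of the $a_i$ differ from $c$ there. Drop the group on which none differs. The remaining groups, at most $2^j-1$ of them, together with the singletons of $T$, are the blocks of a cube with base $c$. This cube contains the faces of $a_1,\dots,a_j$.

The resulting minor $h$ depends on all of $T$, so it is a parity or is $\delta$-loose. Suppose that at most a tenth of one of these faces consists of zeros. Then $h$ is not a parity, and its dominating function $s$ is not a literal from $T$. So $s$ is constant on each face.

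By averaging, some context $b$ has at most a tenth of zeros. Apply the construction to $b$ and an arbitrary context $a$. Each face is at least an eighth of the cube. Thus $a$ is dead if $s=0$ on its face, and good if $s=1$ there. In particular, $b$ is good.

If a dead context exists, then there is a dead context $a$ adjacent to a good context $a+i$. Let $a'$ be any context that agrees with $a$ at $i$. Apply the construction to $a$, $a+i$ and $a'$, noting that $\{i\}$ is a block. We have $s=1$ on the face of $a+i$, since $h\le s$. We have $s=0$ on the face of $a$, since that face is at least a $2^{-7}>\delta$ fraction of the cube.

Thus $s$ is a literal of the block $\{i\}$, and $a'$ is dead. So $g$ vanishes on half of all inputs, a contradiction. ∎

**Lemma 3.4.** *For all $\epsilon,\eta\in(0,1/2]$ there is an $m$ with the following property. Let $g\in\Gamma$ be dense, and let $Q$ be a cube such that $g_Q$ has arity at least $m$. Add each block of $Q$ to its base independently with probability $\eta$. The resulting point is a zero of $g$ with probability at most $\epsilon$.*

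*Proof.* Choose $\delta<2^{-8}$ with $8\delta\le\epsilon/2$, and put $t=r(\delta)$. For large $m$, Simon's theorem gives a set $T$ of $t$ variables of $g$ that are sensitive at a common point. It also gives an arbitrarily large set $\mathcal U$ of blocks that are sensitive at a common point of $Q$. Remove from $\mathcal U$ the at most $t$ blocks that meet $T$.

Let $Q'\supseteq Q$ be the cube whose blocks are the members of $\mathcal U$ and all singletons outside them. It is a union of $T$-faces, so $g_{Q'}$ is dense by Lemma 3.3.

Generate the random point by activating each block of $Q$ with probability $2\eta$ and adding each active block with probability $1/2$. If $\mathcal U$ is large enough, at least $t$ of its members are active with probability at least $1-\epsilon/2$. Condition on such an active set and on the choices outside $\mathcal U$. Lemma 3.3, applied to $g_{Q'}$ and the active members of $\mathcal U$, bounds the probability of a zero by $8\delta$. ∎

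### 3.3 Approximation Algorithm parameterized by clique-width

To construct the noise, we take a uniform codeword, break it wherever it splits, and keep a few of the fragments.

**Lemma 3.5.** *For all $k$ and all $\epsilon,\eta\in(0,1/2]$ there is an $M=M(k,\epsilon,\eta)$ with the following property. Given a rank decomposition of width $k$, one can sample in FPT time a codeword $v$ such that:*

1. *each coordinate of $v$ is nonzero with probability at most $\eta$;*
2. *for every assignment $x$ and every dense $g\in\Gamma$ on $X$ of arity at least $M$, we have $\Pr[g(x+v)=0]\le3\epsilon$.*

Here $x+v$ means adding the variable part of $v$ to $x$.

*Proof.* Let $J=\lceil 2^{2k+1}\ln(1/\epsilon)\rceil$. The codeword $v$ is the sum of the outputs of $J$ independent rounds.

In each round, choose a uniform codeword $y$ and delete every tree edge at which it splits. The leaf sets of the components are the *clusters*. A cluster is a set $V_u$ minus some disjoint sets $V_{u'}$, and $y$ splits at all of these sets. So the restriction of $y$ to a cluster is a codeword. Keep each of these restrictions independently with probability $\eta/J$, and output their sum. Property 1 follows by a union bound.

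For property 2, let $m$ be given by Lemma 3.4 for $\epsilon$ and $\eta/J$. Choose $\delta<2^{-8}$ with $2^{2k}\cdot8\delta\le\epsilon/2$. Put $t=r(\delta)$ and $N=2^{2k+2}m$.

*Choosing pieces of the tree.* By Simon's theorem, $g$ has a set $U$ of variables sensitive at a common point, where $|U|$ grows with $M$. Repeatedly remove a lowest subtree containing at least $t$ remaining leaves of $U$. Each removed piece is connected and contains at most $2t$ such leaves.

The pieces, together with the remainder, form a tree under adjacency. More than half of them therefore have at most two boundary edges. For large $M$ we can thus fix $N$ disjoint connected pieces, each with at least $t$ leaves of $U$ and at most two boundary edges. We use the same name for a piece and its leaf set.

Call a piece *free* in a round if $y$ splits at its boundary edges. This has probability at least $2^{-2k}$, so the expected number of free pieces is at least $4m$. Hence at least $2m$ pieces are free with probability at least $2m/N=2^{-2k-1}$. With probability at least $1-\epsilon$, this happens in some round.

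Condition on the sets of free pieces in all rounds, and select the first round with at least $2m$ of them. Fix the outputs of the other rounds and absorb them into $x$. From now on, $y$ and $v$ refer to the selected round, and $\mathcal S$ is its set of free pieces. It remains to bound $\Pr[g(x+v)=0]$ by $2\epsilon$.

*Keeping a whole piece.* For $R\in\mathcal S$, each cluster lies inside $R$ or is disjoint from it. Let $v^R$ agree with $y$ on $R$ and with $v$ elsewhere. Let $K_R$ be the space of codewords supported in $R$.

A member of $K_R$ splits at every tree edge that is not internal to $R$. Adding it to $y$ therefore changes neither $\mathcal S$ nor anything outside $R$. Consequently, given $\mathcal S$ and all data outside $R$, the restriction $y|_R$ is uniform in $K_R$.

An assignment supported in $X\cap R$ has its codeword in $K_R$ exactly when that codeword splits at the boundary edges. This imposes at most $2k$ linear conditions. So $x+v^R$ is conditionally uniform on at least a $2^{-2k}$ fraction of an $(X\cap R)$-face. That face is a union of $(U\cap R)$-faces, and Lemma 3.3 gives
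$$\Pr[g(x+v^R)=0]\le2^{2k}\cdot8\delta\le\epsilon/2 .$$
By Markov's inequality, with probability at least $1-\epsilon$ we have $g(x+v^R)=1$ for at least $m$ pieces $R\in\mathcal S$. Call this event $\mathcal E$.

*Keeping only a few clusters.* Let $Q$ be the cube with base $x$ whose blocks are the nonempty intersections of the clusters with $X\cap\operatorname{supp}(y)$. The points $x+v$ and $x+v^R$ lie in $Q$ and differ only in blocks inside $R$. Thus, if $\mathcal E$ holds and $g(x+v)=0$, then $g_Q$ has arity at least $m$.

This arity is determined by $y$. Given any $y$ for which it is at least $m$, Lemma 3.4 shows that $g(x+v)=0$ has probability at most $\epsilon$. Hence
$$\Pr[g(x+v)=0]\le\Pr[\neg\mathcal E]+\epsilon\le2\epsilon. \qquad∎$$

*Proof of Theorem 3.1.* Compute a rank decomposition of width $k\le\mathrm{cw}^*$. Assume $\epsilon\le1/2$, and define
$$L=\lceil1/\epsilon\rceil,\qquad d_0=r(1/100),\qquad \eta_j=\epsilon/d_j,\qquad d_{j+1}=1+\max\{d_j,M(k,\epsilon,\eta_j)\}.$$

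A constraint $f$ of arity above $d_0$ is a parity or has the form $s\wedge g$. Here $s$ is 1 or a literal, and $g\in\Gamma$ is the restriction of $f$ to $s=1$. The function $g$ is dense, and its arity is at most one less than that of $f$.

We can identify the parity, or the function $s$, by sampling. Indeed, $f$ is within distance $1/100$ of one of the following candidates: the two parities of its scope, the constant 1, and the literals. Any two candidates differ on at least half of all inputs. We take enough samples that the total error probability is at most $\epsilon$.

Relax the instance by replacing each non-parity of arity above $d_L$ by its function $s$, treated as a reward on at most one variable. Since $f\le s$, the optimum does not decrease. Find an optimal assignment $x$ for the relaxed instance using Lemma 3.2. Choose $j$ uniformly from $\{0,\dots,L-1\}$, sample $v$ from Lemma 3.5 with $\eta=\eta_j$, and output $x+v$.

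Consider a constraint $f$ that $x$ satisfies in the relaxed instance. Its arity lies in $(d_j,d_{j+1}]$ with probability at most $\epsilon$. Otherwise one of the following applies.

- Its arity is at most $d_j$. Then $f(x)=1$, and $v$ touches its scope with probability at most $d_j\eta_j=\epsilon$.
- It is a parity. Its value changes only if its coordinate in $v$ is nonzero, which has probability at most $\eta_j$.
- It is a non-parity $s\wedge g$ of arity above $d_{j+1}$. Then $s(x)=1$, and $f(x+v)=0$ has probability at most $\eta_j+3\epsilon$.

So $x+v$ satisfies $f$ with probability at least $1-5\epsilon$. Including the sampling error, the expected value is at least $(1-6\epsilon)\mathrm{OPT}$. Rescaling $\epsilon$ finishes the proof. ∎

## 4 The Remaining Languages

The lower bounds reduce to the following kinds of families. Each family has one member for every $d$, on variables $z=(z_1,\dots,z_d)$ and possibly a fixed tuple $y$ of further variables.

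- **(Or)** $\mathrm{OR}_d(z)$.
- **(And)** $\mathrm{AND}_d(z)$.
- **(Junta)** $H(y,\mathrm{OR}_d(z))$, where $H$ depends on its last argument and $H(y,1)$ depends on at least two variables.
- **(Mod)** $w(|z|)$, where $w:\mathbb N\to\{0,1\}$ is periodic with least period $p\ge3$.
- **(Par)** $H(y,z_1\oplus\dots\oplus z_d)$, where $H$ depends on its last argument and is not a parity.

"Periodic" always means periodic from the first position. Each member of a family is a minor of the later members. So a language contains a family as soon as it contains its members for infinitely many $d$.

**Theorem 4.1.** *Let $\Gamma$ be a language.*

(a) *If $\Gamma$ has infinitely many non-parities, it contains a family of kind (Or), (And), (Mod) or (Par).*

(b) *If $\Gamma$ is not loose, it contains a family of kind (And), (Junta), (Mod) or (Par).*

### 4.1 Unavoidable minors

Minors with many inessential variables are easy to find, but such variables disappear from the incidence graph. The following notion lets us keep them essential.

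A set $T$ of variables is *marked* for $f$ if there are points $c_1,c_2$ that agree on $T$ and satisfy, for all $Z\subseteq T$,
$$f(c_1+Z)\ne f(c_2+Z)\iff Z=\emptyset .$$
Subsets of marked sets are marked.

**Lemma 4.2.** *Let $f_1,f_2,\ldots\in\Gamma$ be non-parities whose arities tend to infinity. If $\Gamma$ contains no family of kind (Mod) or (Par), then for every $m$ some $f_n$ has a marked set of size $m$.*

*Proof.* Consider $f=f_n$. By Simon's theorem, it has a point $c$ whose set $U$ of sensitive variables grows with $n$. Since $f$ is not a parity, some variable $i$ is sensitive at a point $b$ and insensitive at a point $b'$.

Partition the other variables into at most four classes according to their values in $b+c$ and $b'+c$. These classes and $\{i\}$ are the blocks $B_1,\dots,B_q$ of a cube with base $c$. Its points $p_y$, for $y\in\{0,1\}^q$, include $b$, $b+i$, $b'$ and $b'+i$. Number the blocks so that $B_q=\{i\}$ and $B_1$ contains at least $(|U|-1)/4$ members of $U$.

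Color each $Z\subseteq U\cap B_1$ by the vector $(f(p_y+Z))_y$. Ramsey's theorem gives a set $T\subseteq U\cap B_1$, whose size grows with $n$, on which
$$f(p_y+Z)=w_y(|Z|)\qquad\text{for all }y\text{ and all }Z\subseteq T. \tag{1}$$
Pass to a subsequence on which $q$ is constant and each $w_y$ converges pointwise to an infinite sequence. From now on $w_y$ denotes this limit. For any fixed bound on $|Z|$, equation (1) holds for all large $n$. Also $w_0(0)\ne w_0(1)$, because $T\subseteq U$.

If some $w_y$ has least period at least 3, then (1) gives a family of kind (Mod).

Suppose next that every $w_y$ has period 1 or 2. Take a proper subset $T'$ of $T$ of even size $d$. Consider the cube with base $c$ whose blocks are $B_1\setminus T',B_2,\dots,B_q$ and the singletons of $T'$. Its point with coordinates $(y,z)$ is $p_y+z$ if $y_1=0$, and $p_y+(T'\setminus z)$ if $y_1=1$.

Since $d$ is even, the minor is $H(y,z_1\oplus\dots\oplus z_d)$, where $H(y,\pi)=w_y(\pi)$. This function $H$ depends on $\pi$. It is not a parity, because $H(y,0)=f(p_y)$ makes $y_q$ sensitive at one point and insensitive at another. We obtain a family of kind (Par).

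Hence some $w=w_y$ is not periodic. We claim that there are $j,j'$ with
$$w(j)\ne w(j')\qquad\text{and}\qquad w(j+l)=w(j'+l)\quad\text{for }1\le l\le m .$$
Otherwise, any window of $m$ consecutive letters determines the preceding letter. Arbitrarily far out, two equal windows occur at distance at most $2^m$. Some distance occurs infinitely often, and propagating the equalities backwards shows that it is a period of $w$. This proves the claim.

For large $n$, take an $m$-set $T'\subseteq T$ and subsets $I,I'\subseteq T\setminus T'$ of sizes $j$ and $j'$. The points $p_y+I$ and $p_y+I'$ show that $T'$ is marked. ∎

**Lemma 4.3.** *If $\mathrm{AND}_d\notin\Gamma$, then every nonzero $g\in\Gamma$ satisfies $\Pr[g=1]\ge2^{-d^2}$.*

*Proof.* Suppose that $S=g^{-1}(1)$ has density $0<\mu<2^{-d^2}$. Choose $c$ uniformly in $S$, and put each variable independently and uniformly into one of the sets $B_0,\dots,B_d$.

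For nonempty $I\subseteq[d]$, adding $\bigcup_{i\in I}B_i$ flips each bit independently with probability $|I|/(d+1)$. This corresponds to $|\rho|\le(d-1)/(d+1)$. By small-set expansion, the result lies in $S$ with probability at most $\mu^{1/d}<2^{-d}$.

For some choice, therefore, none of these $2^d-1$ points lies in $S$. The blocks $B_1,\dots,B_d$ are then nonempty, and the minor is $\mathrm{AND}_d$ up to negating variables. ∎

**Lemma 4.4.** *Suppose that $\Gamma$ contains no family of kind (Junta). For every $\gamma>0$ there is an $m$ such that each $f\in\Gamma$ with a marked set of size $3m$ satisfies $\sum_{|S|\ge2}\hat f(S)^2\le5\gamma$.*

*Proof.* Only finitely many functions $H$ have at most 13 arguments. So we can fix $d$ such that $\Gamma$ contains no $H(y,\mathrm{OR}_d(z))$ of kind (Junta) with at most 12 variables in $y$.

Let $T$ be a marked set of size $m$. After negating variables, we may assume that its witnesses $c_1,c_2$ vanish on $T$. For disjoint sets $u,v$ of variables outside $T$, put
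$$\Delta(x)=f(x)-f(x+u)-f(x+v)+f(x+u+v).$$
We claim that, for large $m$, the function $\Delta$ is nonzero on at most a $\gamma$ fraction of each $T$-face.

Suppose not. The multidimensional Sperner theorem gives a cube within that face on which $\Delta$ is nowhere zero. Its base $x_0$ vanishes on its blocks $B_1,\dots,B_e\subseteq T$, and $e$ is as large as we wish.

Classify the variables outside these blocks by their membership in $u$, $v$, $x_0+c_1$ and $x_0+c_2$. There are at most 12 classes. They are the blocks of a cube with base $x_0$, whose points $p_y$ include
$$x_0,\quad x_0+u,\quad x_0+v,\quad x_0+u+v,\quad c_1,\quad c_2 .$$
Color each $I\subseteq[e]$ by the vector $\bigl(f(p_y+\sum_{i\in I}B_i)\bigr)_y$. The finite unions theorem gives $d$ merged blocks for which the resulting minor has the form $H(y,\mathrm{OR}_d(z))$.

At the points $c_1$ and $c_2$, the values of this minor differ when $z=0$ and agree when $z\ne0$. So $H$ depends on its last argument. Moreover, $H(y,1)$ has a nonzero second difference along two disjoint sets of variables, so it depends on at least two variables. This contradicts the choice of $d$ and proves the claim.

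Now put each variable outside $T$ independently into $u$, into $v$, or into neither, each with probability $1/3$. Since $|\Delta|\le2$, the claim and Parseval's identity give
$$4\gamma\ \ge\ \mathbb E\,\Delta(x)^2\ =\ 16\sum_S\hat f(S)^2\,\Pr\bigl[|S\cap u|\text{ and }|S\cap v|\text{ are odd}\bigr].$$
For $l=|S\setminus T|$, this probability equals $(1-2\cdot3^{-l}+(-3)^{-l})/4$, which is at least $1/6$ when $l\ge2$. Hence
$$\sum_{|S\setminus T|\ge2}\hat f(S)^2\le3\gamma/2 .$$
Apply this to three disjoint marked sets of size $m$. Any two variables both avoid at least one of the three sets, so adding the three bounds proves the lemma. ∎

*Proof of Theorem 4.1.* We may assume that $\Gamma$ contains no family of kind (Mod) or (Par).

(a) Lemma 4.2 gives functions $f\in\Gamma$ with arbitrarily large marked sets. By the finite unions theorem, such a set contains $d$ blocks for which $f(c_1+Z)$ is constant over all nonempty unions $Z$ of blocks. The values $f(c_2+Z)$ equal the same constant, while one of $f(c_1)$ and $f(c_2)$ differs from it. Thus $\Gamma$ contains $\mathrm{OR}_d$ or $\mathrm{AND}_d$, for every $d$.

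(b) There are a $\delta>0$ and non-parities $f_n\in\Gamma$, with arities tending to infinity, none of which is $\delta$-loose. Suppose that $\Gamma$ omits some $\mathrm{AND}_d$ and contains no family of kind (Junta). Choose $\gamma$ with $10\kappa\gamma<\min\{\delta,2^{-d^2}\}$.

By Lemmas 4.2 and 4.4 and the FKN theorem, some $f_n$ is within distance $5\kappa\gamma$ of a constant or literal $s$. If $s$ is not identically 1, the restriction of $f_n$ to $s=0$ has density at most $10\kappa\gamma$. By Lemma 4.3 it vanishes. Hence $f_n\le s$, and $s$ is not identically 0. So $f_n$ is $\delta$-loose, a contradiction. ∎

### 4.2 Hardness parameterized by clique-width

**Lemma 4.5.** *Suppose that $\Gamma$ contains a family of kind (Junta), (Mod) or (Par). Then there are $k$ and $\epsilon>0$ such that MAX-CSP$(\Gamma)$ is NP-hard to approximate within $1-\epsilon$ on instances with $\mathrm{cw}^*\le k$.*

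*Proof.* We reduce from systems of $m$ equations $x_i\oplus x'_j=b$, where the $x_i$ and the $x'_j$ are two disjoint sets of variables. It is NP-hard to approximate their optimum within an additive $\epsilon_0m$, for some $\epsilon_0>0$. This follows from the hardness of MAX-CUT [1, 18] by replacing each edge $e=il$ with the equations $x_i\oplus x'_e=0$ and $x_l\oplus x'_e=1$.

Let $Y$ consist of the $x_i$ and $O(1)$ *slack* variables. We also use $O(1)$ *control* variables, $O(1)$ constraints called *guards*, and a fixed Boolean function $\varphi$ with
$$\Delta_\varphi=\varphi(0,0)-\varphi(0,1)-\varphi(1,0)+\varphi(1,1)\ne0 .$$
They will have two properties.

1. The scope of each guard is $Y$ or a single control variable. For any values of the $x_i$, the slack and control variables can be set to satisfy all guards.
2. For all $i,j$ and all $\alpha,\beta\in\{0,1\}$, there is a constraint $F$ whose scope consists of $Y$, the control variables and $x'_j$. Whenever the guards hold, it equals $\varphi(x_i\oplus\alpha,\,x'_j\oplus\beta)$.

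We construct these objects for each kind. We may assume that $H$ depends on all its arguments. Control variables are fixed by unit guards, which are minors of any nonconstant function.

*(Junta).* A Boolean function of real degree at most one is a constant or a literal. So $H(y,1)$ has a restriction $\varphi$ to two variables, say $y_1,y_2$, with $\Delta_\varphi\ne0$. Use controls $a$ to fix the other $y$-variables accordingly, and one more control $a_0$ fixed to 1. Take
$$F=H\bigl(x_i\oplus\alpha,\ x'_j\oplus\beta,\ a,\ \mathrm{OR}(a_0,\,Y\setminus\{x_i\})\bigr).$$

*(Mod).* Use $p$ slack variables, and let $\Sigma$ be the sum of the variables in $Y$. All arguments of $w$ are read modulo $p$. The guards are $w(c'+\Sigma)$ for the residues $c'$ with $w(c')=1$. Since $p$ is the least period, they all hold exactly when $\Sigma\equiv0\pmod p$.

Since $w$ is bounded and nonconstant, there is a $c$ with $w(c)-2w(c+1)+w(c+2)\ne0$. Put $\varphi(\xi,\xi')=w(c+\xi+\xi')$ and
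$$F=w\bigl(c+(-1)^\alpha\Sigma+(x_i\oplus\alpha)+(x'_j\oplus\beta)\bigr).$$
This is a minor of a member of the family. The coefficient of $x_i$ is $\pm2$, and all other coefficients are $\pm1$. Every variable is essential, because $p-1$ slack variables reach every residue and neither 1 nor 2 is a period.

*(Par).* Use one slack variable and the guard $\bigoplus Y=0$. This guard is in $\Gamma$, because $H$ depends on its last argument $\pi$. Let $P_i$ be the parity of $Y\setminus\{x_i\}$, so that $P_i=x_i$ under the guard.

Suppose first that some mixed second derivative of $H$ over $\mathbb F_2$, in $\pi$ and a variable $y_1$, is nonzero. Fixing the other arguments by controls $a$ then gives a function $\psi(y_1,\pi)$ with an odd number of ones. Take
$$F=H\bigl(x_i\oplus\alpha,\ a,\ P_i\oplus\alpha\oplus x'_j\oplus\beta\bigr),\qquad \varphi(\xi,\xi')=\psi(\xi,\xi\oplus\xi').$$
Otherwise $H=\pi\oplus h(y)$, where $h$ is not a parity. Some restriction $\psi(y_1,y_2)$ of $h$ then has an odd number of ones. Take
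$$F=H\bigl(x_i\oplus\alpha,\ x'_j\oplus\beta,\ a,\ P_i\oplus\alpha\bigr),\qquad \varphi(\xi,\xi')=\xi\oplus\psi(\xi,\xi').$$
In both cases $\varphi$ has an odd number of ones, so $\Delta_\varphi\ne0$.

*The instance.* For each equation, include the two constraints $F$ with signs $(\alpha,\beta)$ and $(1-\alpha,1-\beta)$. Under the guards they contribute $\varphi(0,0)+\varphi(1,1)$ if $x_i\oplus x'_j=\alpha\oplus\beta$, and $\varphi(0,1)+\varphi(1,0)$ otherwise. Choose the signs so that the larger contribution occurs when the equation holds. Let $\lambda$ be the smaller contribution.

Include $3m$ copies of each guard, and let $G=O(m)$ be the total number of guard copies. Violating a guard loses at least $3m$, and the other constraints contribute at most $2m$. So the optimum is
$$G+\lambda m+|\Delta_\varphi|\cdot\mathrm{opt},$$
where $\mathrm{opt}$ is the optimum of the equations. The instance has $O(m)$ constraints, so the gap is a constant fraction of its optimum.

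Finally, delete the $O(1)$ control variables from the incidence graph. Apart from isolated vertices, what remains is a star forest centered at the $x'_j$, the guards with scope $Y$, and the independent set $Y$ joined to all these constraints. This graph has bounded clique-width, and so does the original graph. ∎

*Proof of Theorem 1.1.* Part 1 follows from Lemma 3.2, and the scheme in part 2 is Theorem 3.1.

A bound on neighborhood diversity implies a bound on clique-width. Thus (Or) gives W[1]-hardness by [7, Lemma 3.5]. The reduction in [7, Theorem 4.1] shows that (And) gives W[1]-hardness even for $(1-\epsilon)$-approximation, with $\epsilon$ depending only on the parameter. Lemma 4.5 gives the same conclusion for the other three kinds. Theorem 4.1(a) now completes part 2, and Theorem 4.1(b) proves part 3. ∎

## 5 From Clique-width to Treewidth

For treewidth, the only obstacle to approximation is already present in instances with few constraints. In this section instances are unweighted, and scopes may include inessential variables. We do not require closure under identifying variables.

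**Theorem 5.1.** *Let $\Lambda$ be a set of Boolean functions closed under fixing variables. Then MAX-CSP$(\Lambda)$ has an FPT-AS parameterized by $\mathrm{tw}^*$ if and only if satisfiability over $\Lambda$ is FPT in the number of constraints. The same equivalence holds for randomized algorithms.*

*Proof.* An instance with $k$ constraints has $\mathrm{tw}^*\le k$, and a scheme with $\epsilon<1/k$ decides its satisfiability.

Conversely, assume that satisfiability is FPT in the number of constraints. Fixing variables one at a time also finds a satisfying assignment. In the randomized case, we first make the error probability of each call negligible. Delete all individually unsatisfiable constraints, and let $m$ constraints remain. Compute a tree decomposition of width $\tau=\mathrm{tw}^*$ [4].

*A lower bound on the optimum.* Complete the incidence graph to a chordal graph with clique number at most $\tau+1$. Fix a proper $(\tau+1)$-coloring and a perfect elimination order. Each vertex has at most $\tau$ later neighbors, and they form a clique.

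Some color class contains a set $\mathcal C$ of at least $m/(\tau+1)$ constraints. Each variable occurs in at most one later member of $\mathcal C$, which we call its *owner*. Fix a satisfying assignment for each member of $\mathcal C$, and activate each member independently with probability $1/2$. A variable with an active owner copies its value from the owner's assignment. The other variables are set uniformly at random.

A constraint in $\mathcal C$ is satisfied if it is active and its at most $\tau$ later variables have no active owner and receive the right values. This has probability at least $2^{-2\tau-1}$. Thus
$$\mathrm{OPT}\ge\frac{m}{(\tau+1)\,2^{2\tau+1}} .$$

*The algorithm.* Put $t=\lceil7(\tau+1)^22^{2\tau+1}/\epsilon\rceil$. Make the decomposition binary, and assign each constraint to a separate node whose bag contains it. Repeatedly cut off a lowest subtree with at least $t$ assigned constraints. This cuts at most $m/t$ edges and leaves at most $2t$ constraints per part.

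In the smallest subtree containing the cut edges, also cut all edges at nodes of degree three. There are now at most $7m/t$ cut edges, and each part is incident with at most three of them.

Delete every constraint that lies in both bags of a cut edge. This deletes at most $7(\tau+1)m/t\le\epsilon\,\mathrm{OPT}$ constraints. Each remaining constraint occurs in only one part. Each part shares at most $3(\tau+1)$ variables with the other parts.

For every assignment to these shared variables, optimize within the part by testing all subsets of its at most $2t$ constraints for satisfiability. Dynamic programming over the tree of parts then solves the remaining instance exactly. ∎

**Corollary 5.2.** *If a language $\Gamma$ omits some $\mathrm{AND}_d$, then MAX-CSP$(\Gamma)$ has a randomized FPT-AS parameterized by $\mathrm{tw}^*$.*

*Proof.* Conjunctions of $k$ members of $\Gamma$ form a language. Suppose that it contains $\mathrm{AND}_e$. Starting from the satisfying point of this minor, color each nonempty union of blocks by a conjunct that it falsifies. If $e$ is large in terms of $k$ and $d$, the finite unions theorem gives $\mathrm{AND}_d$ as a minor of one conjunct, a contradiction.

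By Lemma 4.3, every satisfiable conjunction of $k$ constraints therefore has density at least $2^{-e^2}$. Random sampling decides satisfiability in FPT time, and Theorem 5.1 applies. ∎

For example, quadratic equations over $\mathbb F_2$ are approximable for treewidth but not for clique-width.

## 6 Majority and Threshold CSPs

We finish with the cases left open in [7]. Here a THRESHOLD constraint requires at least a given number of its literals to be true, and a MAJORITY constraint requires at least half of them. No variable is repeated within a constraint.

### 6.1 Approximation Algorithm parameterized by treewidth

**Theorem 6.1.** *MAX-THRESHOLD, and hence MAX-MAJORITY, has a deterministic FPT-AS parameterized by $\mathrm{tw}^*$.*

*Proof.* Threshold constraints are closed under fixing variables. MAX-THRESHOLD is FPT in the vertex cover number of the incidence graph [7, Theorem 5.4], and the constraints form a vertex cover. Apply Theorem 5.1. ∎

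### 6.2 Hardness parameterized by neighborhood diversity

An assignment or its complement satisfies half of all majority constraints. A known result on learning halfspaces implies that this cannot be improved, even for the simplest dense incidence graphs.

**Theorem 6.2.** *For every $\epsilon>0$, MAX-MAJORITY is NP-hard to approximate within $1/2+\epsilon$ on complete bipartite incidence graphs. In particular, it has no FPT-AS for $\mathrm{nd}^*$ or $\mathrm{cw}^*$ unless P = NP.*

*Proof.* Feldman, Guruswami, Raghavendra and Wu [8, Theorem 1.1] prove the following for every $\delta>0$. Given labeled examples from the hypercube, a $1-\delta$ fraction of which agree with some conjunction of literals, it is NP-hard to find a halfspace agreeing with a $1/2+\delta$ fraction.

Write the examples as $(p,b)\in\{\pm1\}^n\times\{\pm1\}$. Introduce $\pm1$-valued variables $x_i,x'_i$ for $i\in[n]$, and $t_1,\dots,t_{2n+1}$. For each example, include the constraint
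$$b\Bigl(\sum_i p_i(x_i+x'_i)+\sum_l t_l\Bigr)>0 .$$
This is a majority of literals on all $4n+1$ variables, so the incidence graph is complete bipartite. The sum is odd. Every assignment therefore defines a halfspace that agrees with exactly those examples whose constraints it satisfies.

Now consider the conjunction requiring $p_i=\sigma_i$ for $i\in I$. Set $x_i=x'_i=\sigma_i$ for $i\in I$, set $x_i=-x'_i$ for the other $i$, and choose the $t_l$ with sum $1-2|I|$. The expression in parentheses equals 1 when the conjunction holds and is negative otherwise. So this assignment satisfies at least a $1-\delta$ fraction of the constraints. Taking $\delta$ small in terms of $\epsilon$ proves the theorem. ∎
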